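\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\al}{{\alpha}}
\newcommand{\lm}{{\lambda}}
\newcommand{\ph}{{\varphi}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Deg}{{\mathrm{Deg}}}

\begin{document}
\title[Optimal form bounds on magnetic sparse graphs]{Optimal form bounds for Schr\"odinger operators on magnetic sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A10, 05C50, 05C63, 47A63}
\keywords{magnetic Laplacian, frustration index, sparse graph, Cheeger inequality, optimal constant}

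\begin{abstract}\noindent
We determine the best constant in the form bound that characterizes magnetic sparseness of graphs. For magnetic Schr\"odinger operators it is an explicit maximum over one real variable, for all values of the sparseness parameter and of the relative bound of the potential. This gives the optimal Cheeger inequality in terms of the frustration index and optimal lower eigenvalue asymptotics. We also treat the quadratic frustration index and the magnetic $p$-Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Isoperimetric estimates for magnetic Laplacians on graphs involve the frustration index, which measures how far the field on a set is from being removable by a change of gauge. Estimates of this kind were found for signs in \cite{Tr}, for orthogonal connections in \cite{BSS} and for magnetic fields in \cite{LLPP}. Bonnefont, Gol\'enia, Keller, Liu and M\"unch \cite{BGKLM} combined them with the sparse graphs of \cite{BGK}. By their main theorem, a graph is $(a,k)_1$-magnetic-sparse for some $a,k$ precisely when its form is bounded below by $(1-\tilde a)\Deg-\tilde k$ for some $\tilde a<1$ and $\tilde k\ge0$.

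For a Schr\"odinger operator with non-negative potential and $h=1/(1+a)$, they obtain $1-\tilde a=2h^2/5$. The same constant appears in \cite[Lemma~3.2]{BSS}, and we know of no better one. It stays away from $1$ as $a\to0$, unlike the classical non-magnetic bound $1-\sqrt{1-h^2}$, see \cite{Fu,BGK}.

We show that, for every $a>0$, the best constant is
\begin{equation}\label{e:rho}
\rho(a):=\max_{\substack{0\le u\le\pi/2\\ t(u)\le h}}\ \frac{c(u)}{1-t(u)}\sqrt{(1-h)(1+h-2t(u))},
\end{equation}
where
\begin{equation}\label{e:tc}
N(u):=\cos u+u\sin u,\qquad t(u):=\frac{\sin u}{N(u)},\qquad c(u):=\frac{\cos^3u}{N(u)}.
\end{equation}
The term $u=0$ is the non-magnetic constant, and it is never the maximum.

The proofs in \cite{BSS,LLPP,BGKLM} estimate the frustration of a level set of $|f|$ by the phase of $f$. To reach \eqref{e:rho}, we rotate this phase by a random angle that oscillates as a function of $\log|f|$. The law of the angle is matched to a family of antitrees with random magnetic fields, and these graphs show optimality.

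We prove two further results. For the quadratic frustration index we find the best constant when $a\ge1/4$, and its exact asymptotics as $a\to0$. For the $p$-Laplacian we improve the constant of \cite{BGKLM} for all $a$ and $p$, and determine how the best constant behaves at both ends of the range of $a$. We do not obtain its exact value for $p\neq2$, nor for the quadratic index with $a<1/4$.

Section~\ref{s:setup} fixes the notation. The results are stated in Section~\ref{s:results}, and the inequalities are proved in Sections~\ref{s:iso} and~\ref{s:other}. Section~\ref{s:examples} contains the extremal graphs, which complete the proofs.

\section{Set up and notation}\label{s:setup}

\subsection{Magnetic forms}
We use the setting of \cite{BGKLM}. A \emph{magnetic graph} $(b,\theta,q,m)$ over a countable set $X$ consists of a symmetric $b:X\times X\to[0,\infty)$ with zero diagonal and summable rows, an antisymmetric $\theta:X\times X\to\R/2\pi\Z$, a potential $q:X\to\R$ and a measure $m:X\to(0,\infty)$. It has \emph{standard edge weights} if $b$ takes values in $\{0,1\}$. Functions are extended to sets by summation. We write $\langle g,f\rangle=\sum_X gfm$ and $\|f\|_p^p=\sum_X|f|^pm$, and
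\[
\deg(x)=\sum_{y}b(x,y)+q(x)m(x),\qquad \Deg=\deg/m.
\]
For $p\in[1,\infty)$ and $f$ in the space $C_c(X)$ of finitely supported complex functions, let
\[
Q_{p,\theta}(f)=\frac12\sum_{x,y}b(x,y)|f(x)-e^{i\theta(x,y)}f(y)|^p+\langle q,|f|^p\rangle .
\]
For $p=2$ we drop the index $p$. Then
\[
Q_\theta(f)=\langle\Deg,|f|^2\rangle-\Ac_\theta(f),\qquad
\Ac_\theta(f):=\sum_{x,y}b(x,y)\operatorname{Re}\big(\overline{f(x)}e^{i\theta(x,y)}f(y)\big).
\]
A superscript $+$ indicates that $q$ is replaced by its positive part $q_+$. For $\al\in[0,1)$ we write $q\in\Kc_\al^{p,\theta}$ if there is $C_\al\ge0$ with
\[
\langle q_-,|f|^p\rangle\le\al Q^+_{p,\theta}(f)+C_\al\|f\|_p^p,\qquad f\in C_c(X).
\]
For $q\in\Kc_\al^\theta$ the form $Q_\theta$ is semibounded and closable in $\ell^2(X,m)$, see \cite[Proposition~2.8]{GKS}. The operator of its closure is denoted by $H_\theta$.

\subsection{Frustration indices and magnetic sparseness}
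Let $\T$ be the unit circle and $l\in\{1,2\}$. The \emph{frustration index} of a finite set $W\subseteq X$ is
\[
\iota_{l,\theta}(W)=\min_{\tau:W\to\T}\frac12\sum_{x,y\in W}b(x,y)|\tau(x)-e^{i\theta(x,y)}\tau(y)|^l .
\]
The graph is \emph{$(a,k)_l$-magnetic-sparse} if all finite $W$ satisfy
\[
b(W\times W)\le(1+a)\iota_{l,\theta}(W)+a\big(b(W\times(X\setminus W))+(q_+m)(W)\big)+km(W).
\]
Throughout, $a>0$, $k\ge0$ and
\[
h:=\frac1{1+a},\qquad \beta:=1-h.
\]
For $q\ge0$, sparseness says that, for all finite $W$ and all $\tau:W\to\T$,
\begin{equation}\label{e:sparse}
\sum_{x,y\in W}b(x,y)\Big(1-\frac12|\tau(x)-e^{i\theta(x,y)}\tau(y)|^l\Big)\le\beta\deg(W)+hk\,m(W).
\end{equation}
Apply this to $W=\{|f|^p>s\}$ and integrate over $s>0$. For all $f\in C_c(X)$ and \emph{all} $\tau:X\to\T$ we get
\begin{equation}\label{e:area}
\sum_{x,y}b(x,y)\big(|f(x)|\wedge|f(y)|\big)^p\Big(1-\frac12|\tau(x)-e^{i\theta(x,y)}\tau(y)|^l\Big)\le G_p(f),
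\end{equation}
where $G_p(f):=\beta\langle\Deg,|f|^p\rangle+hk\|f\|_p^p$.

\subsection{Averages of phases}
For $r,\ph\in[0,\pi/2]$ put
\begin{align*}
V(r,\ph)&:=\tfrac12\big(|\sin(\ph-r)|+|\sin(\ph+r)|\big)=\max\{\cos r\sin\ph,\ \sin r\cos\ph\},\\
U(r,\ph)&:=\int_0^1V(r\zeta,\ph)\,d\zeta .
\end{align*}
Thus $U(r,\ph)$ is the mean of $|\sin(\ph-\xi)|$ for $\xi$ uniform on $[-r,r]$. For $u\in[0,\pi/2]$ define the probability measure
\[
\mu_u:=\frac{\sin u}{2N(u)}\,1_{[-u,u]}(\xi)\,d\xi+\frac{\cos u}{2N(u)}(\delta_u+\delta_{-u}).
\]

\begin{lemma}\label{l:U} Let $r\in(0,\pi/2]$ and $u,\ph\in[0,\pi/2]$.
\begin{itemize}
\item[(a)] We have $r\partial_rU=V-U$ and $-r/3\le\partial_rU\le1/2$. Moreover, $\partial_rU$ is locally Lipschitz in $r$, with $\partial_r^2U\le1/r+2/3$ almost everywhere.
\item[(b)] We have $\int\cos2\xi\,d\mu_u(\xi)=c(u)$ and
\[
\int|\sin(\ph-\xi)|\,d\mu_u(\xi)=\frac{u\sin u\,U(u,\ph)+\cos u\,V(u,\ph)}{N(u)}=\frac{\max\{\sin u,\sin\ph\}}{N(u)}.
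\]
In particular, this integral is at least $t(u)$ for every real $\ph$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The function $V$ is Lipschitz in $r$ with $-r\le\partial_rV\le1$. Now use $\partial_r(rU)=V$, $\partial_rU=\int_0^1\zeta(\partial_rV)(r\zeta,\ph)\,d\zeta$ and $r\partial_r^2U=\partial_rV-2\partial_rU$.

(b) The first integral is $(\sin^2u\cos u+\cos u\cos2u)/N(u)=c(u)$. For the second, $uU(u,\ph)$ equals $1-\cos u\cos\ph$ if $\ph\le u$ and $\sin u\sin\ph$ if $\ph\ge u$. Finally, the integral is even and $\pi$-periodic in $\ph$.
\end{proof}

\section{Functional inequalities with optimal constants}

\subsection{Main results}\label{s:results}
We consider the inequality
\begin{equation}\label{e:form}
(1-\tilde a)\langle\Deg,|f|^p\rangle-\tilde k\|f\|_p^p\le Q_{p,\theta}(f),\qquad f\in C_c(X).
\end{equation}

\begin{thm}\label{main}
Let $p=2$, $a>0$ and $\al\in[0,1)$, and let $\rho(a)$ be given by \eqref{e:rho}.
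\begin{itemize}
\item[(a)] Every $(a,k)_1$-magnetic-sparse graph with $q\in\Kc_\al^\theta$ satisfies \eqref{e:form} with
\begin{equation}\label{e:best}
\tilde a=\frac{\rho(a)}{1-\al(1-\rho(a))}
\end{equation}
and some $\tilde k\ge0$. If $k=C_\al=0$, then $\tilde k=0$ is admissible.
\item[(b)] For every smaller $\tilde a$ there is an $(a,0)_1$-magnetic-sparse graph with $q\in\Kc_\al^\theta$ on which \eqref{e:form} fails for all $\tilde k$. It can be taken connected, locally finite and bipartite, with standard edge weights and $m=1$.
\end{itemize}
\end{thm}

\begin{rem}
The constant of \cite[Theorem~3.1]{BGKLM} is \eqref{e:best} with $1-\rho(a)$ replaced by $2h^2/5$. For every $a>0$,
\[
\tfrac25h^2<1-\rho(a)<1-\sqrt{1-h^2}.
\]
The first inequality follows from Theorem~\ref{t:p} below. The second holds because the expression in \eqref{e:rho} has positive derivative at $u=0$. The three numbers are approximately $0.331$, $0.570$, $0.583$ for $a=0.1$, and $0.100$, $0.122$, $0.134$ for $a=1$. Since $\rho(a)=O(\sqrt a)$ as $a\to0$, a $(0,k)_1$-magnetic-sparse graph admits every $\tilde a>0$.
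\end{rem}

\begin{rem}\label{r:cheeger}
Let $q=0$ and $m=\deg>0$. The graph is $(a,0)_1$-magnetic-sparse exactly when the magnetic Cheeger constant
\[
h_{1,\theta}=\inf_{W}\frac{\iota_{1,\theta}(W)+b(W\times(X\setminus W))}{\deg(W)},
\]
taken over finite non-empty sets, is at least $h$. So for $h_{1,\theta}\in(0,1)$, Theorem~\ref{main} gives the optimal Cheeger inequality $\inf\sigma(H_\theta)\ge1-\rho(1/h_{1,\theta}-1)$. For finite graphs see Remark~\ref{r:finite}.
\end{rem}

Let $\tilde a_{l,p}(a)$ be the infimum of all $\tilde a$ such that every $(a,k)_l$-magnetic-sparse graph with $q\ge0$ satisfies \eqref{e:form} for some $\tilde k$. Thus $\tilde a_{1,2}=\rho$. The next two theorems concern the other cases. Lemma~\ref{l:neg} carries their inequalities over to $q\in\Kc_\al^{p,\theta}$.

\begin{thm}\label{t:two}
For $a\ge1/4$ we have $\tilde a_{2,2}(a)=\sqrt{1-h^2}$. As $a\to0$,
\[
\tilde a_{2,2}(a)\sim\Big(\frac{\pi\Lambda}{\log a}\Big)^2,\qquad \Lambda:=\max_{s>0}\frac{s}{\cosh s}=0.6627\ldots
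\]
\end{thm}

For signed graphs, Trevisan's estimate for the gain ratio \cite{Tr} corresponds to $\tilde a=O(1/|\log a|)$. It was shown in \cite{BCMV} that an exponential loss in that estimate is unavoidable. Theorem~\ref{t:two} identifies both the power of the logarithm and the constant.

For general $p$, let $\Psi_p:[0,1]\to[0,1]$ be the function whose graph is the lower boundary of the convex hull of the compact set
\[
\mathcal C_p:=\Big\{\Big(A^p(1-Y),\ \tfrac12\big((B-A)^2+4ABY^2\big)^{p/2}\Big)\ \Big|\ \substack{0\le A\le B,\ A^p+B^p=2,\\ 0\le Y\le1}\Big\}.
\]

\begin{thm}\label{t:p}
For all $p\in[1,\infty)$ and $a>0$,
\[
1-\tilde a_{1,p}(a)\ge\Psi_p(\beta)>\frac{2^{p-1}h^p}{(p^2+1)^{p/2}},\qquad
\Big(\frac\beta2\Big)^{1/p}\le\tilde a_{1,p}(a)\le4p\Big(\frac\beta2\Big)^{1/p}.
\]
Moreover, $1-\tilde a_{1,p}(a)\sim2^{p-1}(p^2+1)^{-p/2}h^p$ as $a\to\infty$.
\end{thm}

Hence the constant $2^{p-1}(p^2+1)^{-p/2}h^p$ of \cite{BGKLM} is never optimal, but it is asymptotically so for large $a$.

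We turn to eigenvalues. Assume that $\Deg\to\infty$ at infinity and list its values as $D_0\le D_1\le\cdots$. For magnetic sparse graphs with $q\in\Kc_\al^\theta$, the spectrum of $H_\theta$ is then purely discrete \cite[Corollary~3.5]{BGKLM}. We list it as $\lm_0\le\lm_1\le\cdots$, with multiplicities.

\begin{cor}\label{c:ev}
Assume $\Deg\to\infty$ at infinity.
\begin{itemize}
\item[(a)] If the graph is $(a,k)_1$-magnetic-sparse and $q\in\Kc_\al^\theta$, then
\[
\liminf_{n\to\infty}\frac{\lm_n}{D_n}\ge\frac{(1-\al)(1-\rho(a))}{1-\al(1-\rho(a))}.
\]
For no pair $(a,\al)$ can the right hand side be increased.
\item[(b)] Let $q\ge0$. If for every $a>0$ there is $k$ such that the graph is $(a,k)_2$-magnetic-sparse for both $\theta$ and $\theta+\pi$, then $\lm_n/D_n\to1$.
\end{itemize}
\end{cor}
\begin{proof}
The bound in (a) follows from Theorem~\ref{main} and the min-max principle. Its optimality is shown in Section~\ref{s:anti}. In (b), Theorem~\ref{t:two} gives \eqref{e:form} for $\theta$ and $\theta+\pi$ with arbitrarily small $\tilde a$. As $Q_\theta(f)+Q_{\theta+\pi}(f)=2\langle\Deg,|f|^2\rangle$, the min-max principle applies from both sides.
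\end{proof}

\subsection{Magnetic isoperimetry with twisted phases}\label{s:iso}
We first choose the parameters. Let
\[
K(u):=u(1+2\sin^2u)+3\sin u\cos u.
\]
Direct computation gives
\begin{equation}\label{e:K}
K'=4N\cos u,\qquad tK+c=1+2\sin^2u.
\end{equation}

\begin{lemma}\label{l:par}
For every $\beta\in(0,1)$ there are $u\in(0,1/7)$ and $R>1$ such that, with $t=t(u)$, $c=c(u)$ and $\kappa=1/K(u)$,
\begin{equation}\label{e:par}
\beta=\frac{2(1-t)}{1+R^2},\qquad 1+\frac{\kappa c}{2R^2}=t+\frac{\kappa c}2 .
\end{equation}
They satisfy $\kappa\ge\frac1{4u}\ge\frac74$, $c\ge\frac{47}{49}$, $t\ge\frac58u$ and $\log R\ge4u$.
\end{lemma}
\begin{proof}
We have $N\ge1$ since $N'=u\cos u$, and $N\cos u\le1$ since $u\cos u\le\sin u$. Therefore
\[
4\sin u\le K\le4u,\qquad \cos^4u\le c\le\cos^3u,\qquad \sin u\cos u\le t\le u.
\]
For $u\le1/7$ this gives the bounds on $\kappa$, $c$ and $t$.

The function $\Gamma:=2(1-t)K/c$ vanishes at $0$, and
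\[
\Gamma(u)\ge\frac{8(1-u)\sin u}{\cos^3u}\ge8u(1-u),\qquad 0\le u\le\tfrac17 .
\]
As $\sin\frac17>0.142$ and $\cos^3\frac17<0.97$, we have $\Gamma(1/7)>1$. Let $u_*<1/7$ be the first point where $\Gamma=1$. For $u\in(0,u_*)$ put $R=(1-\Gamma)^{-1/2}$, which is the second equation in \eqref{e:par}. Then $2(1-t)/(1+R^2)$ is continuous in $u$, with limits $1$ at $0$ and $0$ at $u_*$. So it takes the value $\beta$. Finally,
\[
2\log R\ge\Gamma+\Gamma^2/2\ge8u-8u^2+32u^2(6/7)^2\ge8u.\qedhere
\]
\end{proof}

We fix these parameters for the rest of this subsection and write $N=N(u)$. For $z\ge0$ and $\ph\in[0,\pi/2]$ let
\[
F_z(\ph):=t+\kappa\Big(\frac c2(1+z^2)-z\cos2\ph\Big),\qquad d(\ph):=(\sin\ph-\sin u)_+ .
\]
With $\eta=z-1$, the second identity in \eqref{e:K} yields
\begin{equation}\label{e:F}
F_1=2\kappa(\sin^2u+\sin^2\ph),\qquad F_z=F_1+\eta(F_1-t)+\frac{\kappa c}2\eta^2 .
\end{equation}
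The amplitude of the twist will be drawn from the measure
\[
P:=4\kappa u\cos^2u\;\delta_u+6\kappa\,r\sin2r\;1_{(0,u)}(r)\,dr .
\]
To each amplitude $r$ we attach a rate of decrease $v(r)$, namely
\[
v(r):=\frac{P((0,r))}{6\kappa r^2\sin2r}\quad(0<r<u),\qquad v(u):=\frac{\cos u}{N\,P(\{u\})}.
\]
We have $v(r)\le1/2$ for $r<u$ and $v(u)=K(u)/(4uN\cos u)\le1/\cos u$. Thus $0<v\le1.02$.

\begin{lemma}\label{l:P}
The measure $P$ has mass one. The functions
\[
\Phi(\ph):=\int U(r,\ph)\,dP(r),\qquad \dot\Phi(\ph):=-\int v(r)\,r\,\partial_rU(r,\ph)\,dP(r)
\]
satisfy $\Phi=F_1-2\kappa d^2$ and $\dot\Phi=\Phi-t-d/N$ on $[0,\pi/2]$.
\end{lemma}
\begin{proof}
The $P$-mixture of the uniform laws on $[-r,r]$ has, on $[-u,u]$, the density
\[
\nu(\xi)=\int_{[|\xi|,u]}\frac{dP(r)}{2r}=\frac\kappa2\big(1+2\sin^2u+3\cos2\xi\big).
\]
Its integral is $\kappa K(u)=1$. The function $\Phi$ is the convolution of $\nu$ with $|\sin|$. So it solves $\Phi''+\Phi=2\nu$ on $\R/\pi\Z$ in the sense of distributions.

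Extend $F_1-2\kappa d^2$ evenly and $\pi$-periodically. It is $C^1$, equals $F_1$ on $[-u,u]$ and equals $4\kappa\sin u\sin\ph$ on $[u,\pi-u]$. Hence it solves the same equation. The homogeneous equation has no non-zero $\pi$-periodic solution, so the first identity follows.

Let $M(r)=P((0,r))$. Then $v(r)r\,dP(r)=M(r)\,dr$ on $(0,u)$. Integration by parts and $M(u)+P(\{u\})=1$ show that this interval contributes to $\dot\Phi$ the amount
\[
-\int_0^uM(r)\,\partial_rU(r,\ph)\,dr=\Phi(\ph)-U(u,\ph).
\]
By Lemma~\ref{l:U}~(a), the atom contributes $-\frac{\cos u}N(V-U)(u,\ph)$. Hence, by Lemma~\ref{l:U}~(b),
\[
\dot\Phi=\Phi-\frac{u\sin u\,U(u,\cdot)+\cos u\,V(u,\cdot)}N=\Phi-t-\frac dN.\qedhere
\]
\end{proof}

The next lemma controls the error of the linear approximation for a single amplitude.

\begin{lemma}\label{l:one}
Let $0<r\le u$, $0<v\le1.02$, $\frac\pi{16u}\le\omega\le\frac\pi{4u}$ and $s\in\R$. Put
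\[
\sigma=\Big|\cos\omega s-\frac v\omega\sin\omega s\Big|,\qquad \eta=e^s-1 .
\]
Then $\sigma\le5/4$. If $\eta\ge-2/3$, then for all $\ph\in[0,\pi/2]$
\[
U(r\sigma,\ph)\le U(r,\ph)-\eta\,v\,r\,\partial_rU(r,\ph)+\tfrac35\eta^2 .
\]
\end{lemma}
\begin{proof}
Since $u\le1/7$, we have $v/\omega\le3/4$ and hence $\sigma\le5/4$. Let $g(\zeta)=U(r\zeta,\ph)$. By Lemma~\ref{l:U}~(a), for $0<\zeta\le2$,
\[
-\frac{r^2\zeta}3\le g'(\zeta)\le\frac r2,\qquad g''(\zeta)\le\frac r\zeta+\frac{2r^2}3 .
\]
We have to bound $g(\sigma)-g(1)+v\eta g'(1)$. If $v\eta\ge1$, then $|g'|\le r/2$ and $|\sigma-1|\le1$ bound it by $\frac r2(1+v\eta)\le rv^2\eta^2\le\frac35\eta^2$.

Otherwise $\sigma_1:=1-v\eta$ lies in $(0,2)$. For $\zeta$ between $1$ and $\sigma_1$ we have $|\sigma_1-\zeta|/\zeta\le|\sigma_1-1|$. So Taylor's formula gives
\[
g(\sigma_1)-g(1)+v\eta g'(1)=\int_1^{\sigma_1}(\sigma_1-\zeta)g''(\zeta)\,d\zeta\le\Big(r+\frac{r^2}3\Big)v^2\eta^2\le0.16\,\eta^2 .
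\]
It remains to show $g(\sigma)-g(\sigma_1)\le0.44\,\eta^2$. We use $r\omega\le\pi/4$ and
\begin{equation}\label{e:sigma}
\sigma^2=1-\Big(1-\frac{v^2}{\omega^2}\Big)\sin^2\omega s-\frac v\omega\sin2\omega s .
\end{equation}
We also use $|\sin\zeta-\zeta|\le\zeta^2/2$ and the elementary bounds $0\le\eta-s\le\eta^2$ and $s^2\le3\eta^2$, valid for $\eta\ge-2/3$. For $\eta\ge0$ these improve to $\eta-s\le\eta^2/2$ and $s^2\le\eta^2$.

Suppose $\sigma\ge\sigma_1$. By \eqref{e:sigma}, and since $\sin\zeta\ge\zeta$ for $\zeta\le0$,
\[
\sigma\le\frac{1+\sigma^2}2\le1-\frac v{2\omega}\sin2\omega s\le1-vs+v\omega(s_+)^2 .
\]
Therefore,
\[
g(\sigma)-g(\sigma_1)\le\frac{rv}2\big(\eta-s+\omega(s_+)^2\big)\le0.51\max\Big\{\frac17,\ \frac1{14}+\frac\pi4\Big\}\eta^2\le0.44\,\eta^2 .
\]

Suppose $\sigma<\sigma_1$. By \eqref{e:sigma} and $s\le\eta$,
\[
\sigma_1^2-\sigma^2\le v^2\eta^2-2v\eta+\omega^2s^2+2vs+2v\omega s^2\le v^2\eta^2+(\omega^2+2v\omega)s^2 .
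\]
The lower bound on $g'$ now yields
\[
g(\sigma)-g(\sigma_1)\le\frac{r^2}6(\sigma_1^2-\sigma^2)\le\frac16\big(0.022+3(0.617+0.229)\big)\eta^2\le0.44\,\eta^2.\qedhere
\]
\end{proof}

The following estimate is the heart of the proof.

\begin{pro}\label{p:twist}
There is a random function $\psi:\R\to\R$ such that, for all $0<A\le B$ and $\ph\in\R$,
\[
A^2\Big(1-\E\big|\sin\big(\ph+\psi(\log B)-\psi(\log A)\big)\big|\Big)\ge\frac\kappa RAB\cos2\ph-\frac{\kappa c}{2R^2}(A^2+B^2).
\]
\end{pro}
\begin{proof}
Let $s_0=\log R$ and $j=\lfloor s_0/(4u)\rfloor$. By Lemma~\ref{l:par}, $j\ge1$. The interval $\big((j-\frac12)\pi/s_0,\ j\pi/s_0\big)$ lies in $[\frac\pi{16u},\frac\pi{4u}]$. On it, $-\omega\cot\omega s_0$ increases from $0$ to $\infty$. So it contains a unique $\omega=\omega(r)$ with $\omega\cot\omega s_0=-v(r)$.

Draw $r$ from $P$ and, independently, $\Theta$ uniformly from the unit sphere of $\R^3$. Define
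\[
\psi(\zeta):=\frac r{2|\sin\omega s_0|}\big(\Theta_1\cos2\omega\zeta+\Theta_2\sin2\omega\zeta\big).
\]
Write $B/A=Rz$, $z=e^s$ and $\eta=z-1$. By Archimedes' theorem, the scalar product of $\Theta$ with a unit vector is uniform on $[-1,1]$. Hence, given $r$, the increment $\psi(\log B)-\psi(\log A)$ is uniform on $[-r\sigma_r,r\sigma_r]$, where
\[
\sigma_r=\Big|\frac{\sin\omega(s_0+s)}{\sin\omega s_0}\Big|=\Big|\cos\omega s-\frac{v(r)}\omega\sin\omega s\Big|.
\]
By symmetry and periodicity we may assume $\ph\in[0,\pi/2]$. After division by $A^2$ and use of \eqref{e:par}, the claim becomes
\[
\Phi_z(\ph):=\int U(r\sigma_r,\ph)\,dP(r)\le F_z(\ph).
\]

Let $z\ge1/3$. Lemma~\ref{l:one} gives $\Phi_z\le\Phi+\eta\dot\Phi+\frac35\eta^2$. By Lemma~\ref{l:P} and \eqref{e:F},
\[
F_z-\Phi-\eta\dot\Phi=2\kappa zd^2+\frac{\eta d}N+\frac{\kappa c}2\eta^2\ge\Big(\frac{\kappa c}2-\frac1{8\kappa z}\Big)\eta^2\ge\Big(\frac{47}{56}-\frac3{14}\Big)\eta^2=\frac58\eta^2 .
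\]
Since $5/8>3/5$, the claim follows.

Let $z\le1/3$. We have $U(r\sigma_r,\ph)\le\sin\ph+\frac58u$, so $\Phi_z\le\min\{1,\sin\ph+t\}$. On the other hand,
\[
F_z(\ph)\ge t+\frac{\kappa c}2-\kappa z\cos2\ph,
\]
and the right hand side is affine in $z$. At $z=0$ it exceeds $1$ by \eqref{e:par}. At $z=1/3$ it exceeds $\sin\ph+t$ by
\[
\kappa\Big(\frac c2-\frac13\Big)+\frac{2\kappa}3\sin^2\ph-\sin\ph\ge\kappa\Big(\frac c2-\frac13\Big)-\frac3{8\kappa}\ge\frac1{24}.
\]
So it dominates $\min\{1,\sin\ph+t\}$ for all $z\in[0,1/3]$.
\end{proof}

\begin{rem}
The proposition is false for $\psi=0$. At $z=1$ and $\ph=u$ it would require $\sin u\le4\kappa\sin^2u$, whereas $K(u)>4\sin u$.
\end{rem}

Negative parts of potentials are handled as in \cite[Lemma~A.3]{BGK} and \cite{BGKLM}.

\begin{lemma}\label{l:neg}
Let $q\in\Kc_\al^{p,\theta}$, and assume \eqref{e:form} for $q_+$ with constants $\tilde a_0\in(0,1)$ and $\tilde k_0$. Then \eqref{e:form} holds for $q$ with
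\[
\tilde a=\frac{\tilde a_0}{1-\al(1-\tilde a_0)},\qquad \tilde k=(1-\al\tilde a)\tilde k_0+\tilde aC_\al .
\]
\end{lemma}
\begin{proof}
The bound on $q_-$ shows that $Q_{p,\theta}(f)-(1-\tilde a)\langle\Deg,|f|^p\rangle$ is at least
\[
(1-\al\tilde a)Q^+_{p,\theta}(f)-(1-\tilde a)\langle\Deg^+,|f|^p\rangle-\tilde aC_\al\|f\|_p^p .
\]
Now use the assumption and $(1-\al\tilde a)(1-\tilde a_0)=1-\tilde a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(a)]
If $t(u)\le h$ and $R\ge1$ is defined by the first equation in \eqref{e:par}, then
\begin{equation}\label{e:rhou}
\frac{c(u)}{1-t(u)}\sqrt{(1-h)(1+h-2t(u))}=\frac{2R\,c(u)}{1+R^2}.
\end{equation}
In particular, $0<\rho(a)<1$. By Lemma~\ref{l:neg} we may assume $q\ge0$.

Take $u$ and $R$ from Lemma~\ref{l:par}. Then $t<h$, because $R>1$. For $f\in C_c(X)$ let
\[
\tau(x)=\frac{f(x)}{|f(x)|}\,e^{2i\psi(\log|f(x)|)}
\]
on the support of $f$, and $\tau=1$ elsewhere. Suppose $0<A=|f(x)|\le B=|f(y)|$ and write $e^{i\theta(x,y)}f(y)/f(x)=e^{2i\ph}B/A$. Then
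\[
\tfrac12|\tau(x)-e^{i\theta(x,y)}\tau(y)|=\big|\sin\big(\ph+\psi(\log B)-\psi(\log A)\big)\big|.
\]
Take expectations in \eqref{e:area} with $l=1$, $p=2$, and apply Proposition~\ref{p:twist} to each pair. For pairs with $A=0$ its inequality holds trivially. As $q\ge0$, we obtain
\[
\frac\kappa R\Ac_\theta(f)\le\Big(\beta+\frac{\kappa c}{R^2}\Big)\langle\Deg,|f|^2\rangle+hk\|f\|_2^2 .
\]
By \eqref{e:par} and \eqref{e:rhou},
\[
\frac R\kappa\Big(\beta+\frac{\kappa c}{R^2}\Big)=Rc\Big(\frac{1-R^{-2}}{1+R^2}+\frac1{R^2}\Big)=\frac{2Rc}{1+R^2}\le\rho(a).
\]
This is \eqref{e:form} with $\tilde a=\rho(a)$ and $\tilde k=hkR/\kappa$.
\end{proof}

\subsection{The quadratic index and the $p$-Laplacian}\label{s:other}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:two}]
For $w:[0,\infty)\to\R$, let $\Ac^w_\theta(f)$ be the sum defining $\Ac_\theta(f)$, with each non-zero term multiplied by $w(s)$, where $s=\big|\log|f(x)/f(y)|\big|$. Suppose that $\Ac_\theta^w\le CG_2$ and
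\begin{equation}\label{e:w}
|w(s)-\gamma|\le\delta\cosh s,\qquad s\ge0,
\end{equation}
with $\gamma>0$. Since $2|f(x)f(y)|\cosh s=|f(x)|^2+|f(y)|^2$, we get
\[
\gamma\Ac_\theta(f)\le CG_2(f)+\delta\langle\Deg,|f|^2\rangle .
\]
Hence \eqref{e:form} holds with $\tilde a=(C\beta+\delta)/\gamma$.

Let $a\ge1/4$. By \eqref{e:area} with $l=p=2$ and $\tau=f/|f|$, we may take $w(s)=e^{-s}$ and $C=1$. Put $\delta=a$ and $\gamma=\sqrt{a(a+2)}$. Then $e^{-s}+a\cosh s\ge\gamma$ by the inequality of the means, and $e^{-s}-\gamma\le1/4\le a$. So \eqref{e:w} holds, and $(\beta+a)/\gamma=\sqrt{1-h^2}$.

For small $a$ we use independent rounding, as in \cite{Tr,BCMV}. Let $g\in C_c(X)$ with $|g|\le1$. Put each $x$ into $W$ independently with probability $|g(x)|$, and let $\tau=g/|g|$ on $W$. As $b$ has zero diagonal, the expectation of \eqref{e:sparse} is
\begin{equation}\label{e:round}
\Ac_\theta(g)\le G_1(g).
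\end{equation}
Let $L>0$ and $\chi(\zeta)=\sin(\pi\zeta/L)1_{[0,L]}(\zeta)$. For $T\in\R$, the function
\[
g_T=e^{-T-L}f\,\chi(\log|f|-T),
\]
extended by zero off the support of $f$, satisfies $|g_T|\le1$. Using $\chi(\zeta)\le\pi\zeta/L$ for $\zeta\ge0$, we find
\[
\int_\R\Ac_\theta(g_T)e^{2T}dT=\frac L2e^{-2L}\Ac_\theta^w(f),\qquad \int_\R|g_T|e^{2T}dT\le\frac\pi Le^{-L}|f|^2 .
\]
Here $w(s)=\frac2L\int\chi(\zeta)\chi(\zeta+s)\,d\zeta$. This vanishes for $s\ge L$ and equals $(1-\frac sL)\cos\frac{\pi s}L+\frac1\pi\sin\frac{\pi s}L$ otherwise. So \eqref{e:round} gives $\Ac_\theta^w\le CG_2$ with $C=2\pi e^L/L^2$. Uniformly in $s\ge0$,
\[
w(s)=1-\frac{\pi^2s^2}{2L^2}+O\Big(\frac{s^3}{L^3}\Big).
\]
We have $\max_ss^2/(1+\cosh s)=2\Lambda^2$, and so $|s^2-2\Lambda^2|\le2\Lambda^2\cosh s$. Thus \eqref{e:w} holds with
\[
\gamma=1-\pi^2\Lambda^2/L^2,\qquad \delta=\pi^2\Lambda^2/L^2+O(L^{-3}).
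\]
The choice $L=|\log a|-\log|\log a|$ makes $C\beta=O(L^{-3})$, and the bound follows.
\end{proof}

\begin{proof}[Proof of the upper bounds on $\tilde a_{1,p}$ in Theorem~\ref{t:p}]
Let $\zeta\mapsto\gamma-\delta\zeta$ be a supporting line of $\Psi_p$ at $\beta$. The set $\mathcal C_p$ contains $(0,1)$ and $(1,0)$, and $\Psi_p\ge0$. Therefore $\gamma\le1$ and $\delta\ge0$. By homogeneity, all $0\le A\le B$ and $Y=|\sin\ph|$ satisfy
\[
\tfrac12|B-Ae^{2i\ph}|^p+\delta A^p(1-Y)\ge\tfrac\gamma2(A^p+B^p).
\]
Sum this over all pairs with the weights $b$, and use \eqref{e:area} with $\tau=f/|f|$. Since $\gamma\le1$ and $q\ge0$, we get $Q_{p,\theta}(f)+\delta G_p(f)\ge\gamma\langle\Deg,|f|^p\rangle$. This is \eqref{e:form} with $1-\tilde a=\gamma-\delta\beta=\Psi_p(\beta)$.

Now consider a point $(\zeta,e)\in\mathcal C_p$, and write $A^p=1-d$, $B^p=1+d$. Then $1-\zeta=d+(1-d)Y$. Moreover, $B-A\ge2d/p$ and $AB\ge(1-d)^2$, the latter strictly if $0<d<1$. By the Cauchy--Schwarz inequality,
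\[
(2e)^{2/p}\ge4\Big(\frac{d^2}{p^2}+(1-d)^2Y^2\Big)\ge\frac{4(1-\zeta)^2}{p^2+1}.
\]
If $\zeta<1$, equality in the second step forces $0<d<1$ and $Y>0$, and then the first step is strict. The point $(\beta,\Psi_p(\beta))$ is a finite convex combination of points of $\mathcal C_p$, at least one of which has $\zeta<1$. Jensen's inequality gives $\Psi_p(\beta)>2^{p-1}(p^2+1)^{-p/2}h^p$.

Finally, convexity of $|\cdot|^p$ gives $2e\ge B^p-pAB^{p-1}\cos2\ph$. Therefore,
\[
2-2e\le pAB^{p-1}(1+\cos2\ph)\le4pAB^{p-1}(1-Y)\le8p(\zeta/2)^{1/p}.
\]
The function $1-4p(\zeta/2)^{1/p}$ is convex, so it lies below $\Psi_p$.
\end{proof}

\section{Examples of extremal graphs}\label{s:examples}

\subsection{Antitrees with random fields}\label{s:anti}
An \emph{antitree} consists of finite spheres $S_j$. Each vertex of $S_j$ is joined to each vertex of $S_{j+1}$ by an edge of weight one, and there are no other edges.

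\begin{pro}\label{p:anti}
Let $p\ge1$ and $u\in[0,\pi/2]$ with $t=t(u)<h$. Define $R>1$ by $\beta=2(1-t)/(1+R^p)$, and let
\[
\lm>\frac I{1+R^p},\qquad I:=\int|R-e^{2i\xi}|^p\,d\mu_u(\xi).
\]
Then there is an $(a,0)_1$-magnetic-sparse antitree with $q=0$ and $\deg\to\infty$ that has the following property. Outside every finite set there is a non-zero $f\in C_c(X)$ with $Q_{p,\theta}(f)\le\lm\sum_X\deg|f|^p$. If $u=0$, then $\theta=0$.
\end{pro}
\begin{proof}
After increasing $R$ slightly, we find $\eps>0$ with
\[
\frac{2(1-t)}{1+R^p}+5\eps\le\beta,\qquad \frac{I+\eps}{1+R^p}<\lm .
\]
Let $|S_j|=n_j=\lceil R^{pj/2}\rceil$ and $w_j=n_jn_{j+1}$ for $j\ge j_0$, where $j_0$ is large. For $x\in S_j$ and $y\in S_{j+1}$ put $\theta(x,y)=2\xi$, with $\xi$ drawn from $\mu_u$ independently for each edge.

Fix a finite $\eps$-dense set $\mathcal N\subset\T$. Let $E\subseteq S_j$ and $E'\subseteq S_{j+1}$ be non-empty, with densities $\delta=|E|/n_j$ and $\delta'=|E'|/n_{j+1}$. For $\tau:E\cup E'\to\mathcal N$, the sum
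\[
\Sigma=\sum_{x\in E,\,y\in E'}\Big(1-\frac12|\tau(x)-e^{i\theta(x,y)}\tau(y)|\Big)
\]
has $\delta\delta'w_j$ independent terms in $[0,1]$. By Lemma~\ref{l:U}~(b), each has mean at most $1-t$. By Hoeffding's inequality \cite{Ho}, the event
\[
\Sigma>(1-t)\delta\delta'w_j+\eps(\delta+\delta')w_j
\]
has probability at most $\exp(-2\eps^2(\delta+\delta')^2w_j/(\delta\delta'))\le\exp(-8\eps^2w_j)$.

There are at most $(|\mathcal N|+1)^{n_j+n_{j+1}}$ triples $(E,E',\tau)$, and $w_j/(n_j+n_{j+1})\to\infty$. Together with the weak law of large numbers, this lets us fix, for each large $j$, phases such that none of these events occurs and
\begin{equation}\label{e:mean}
\sum_{x\in S_j,\,y\in S_{j+1}}|R-e^{i\theta(x,y)}|^p\le(I+\eps)w_j .
\end{equation}
Rounding a $\T$-valued $\tau$ to $\mathcal N$ changes each term of $\Sigma$ by at most $\eps$. Hence, for all $\T$-valued $\tau$,
\begin{equation}\label{e:layer}
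\Sigma\le(1-t)\delta\delta'w_j+2\eps(\delta+\delta')w_j .
\end{equation}

Let $W$ be finite, with density $\delta_j$ in $S_j$. Then
\[
\deg(W)=\sum_j(\delta_j+\delta_{j+1})w_j\ge\sum_j\delta_{j+1}(w_j+w_{j+1}).
\]
By \eqref{e:layer}, the left hand side of \eqref{e:sparse} is at most
\[
2(1-t)\sum_j\delta_{j+1}w_j+4\eps\deg(W).
\]
Since $w_{j+1}/w_j\to R^p$, this is at most $\beta\deg(W)$ if $j_0$ is large. So the graph is $(a,0)_1$-magnetic-sparse.

Let $f=R^{-j}$ on $S_j$ for $J<j\le J+M$, and $f=0$ elsewhere. Note that $w_jR^{-p(j+1)}$ converges to a positive limit. A layer of edges between two spheres of the support contributes $(1+R^p)w_jR^{-p(j+1)}$ to $\sum\deg|f|^p$. By \eqref{e:mean}, it contributes at most $(I+\eps)w_jR^{-p(j+1)}$ to $Q_{p,\theta}(f)$. The two boundary layers contribute $O(1)$. So $f$ is as required once $M$ is large, for any $J\ge j_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(b) and of optimality in Corollary~\ref{c:ev}~(a)]
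Let $\lm=1-\rho(a)$ and $\eps>0$. For $p=2$ we have $I=1+R^2-2Rc(u)$. The function $t$ is continuous and strictly increasing, so the supremum in \eqref{e:rho} is unchanged if we require $t(u)<h$. By \eqref{e:rhou} and Proposition~\ref{p:anti}, there is an $(a,0)_1$-magnetic-sparse antitree with form $Q^0_\theta$ and degree $\deg_0\to\infty$ which has, arbitrarily far out, non-zero functions $f$ with
\[
Q^0_\theta(f)\le(\lm+\eps)\sum_X\deg_0|f|^2 .
\]

For any measure $m$ put $q=-\al\lm\deg_0/m$. Then $q\in\Kc_\al^\theta$ by part (a) of the theorem, and sparseness is unaffected. We have $\deg=(1-\al\lm)\deg_0$, and the functions above satisfy
\[
Q_\theta(f)\le\frac{(1-\al)\lm+\eps}{1-\al\lm}\langle\Deg,|f|^2\rangle .
\]
As $\eps\to0$, the fraction tends to $1-\tilde a$ with $\tilde a$ from \eqref{e:best}. For $m=1$, the quotient $\|f\|_2^2/\langle\Deg,|f|^2\rangle$ tends to zero as the support of $f$ moves out. This proves Theorem~\ref{main}~(b).

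For the corollary, group the spheres into consecutive finite blocks $B_1,B_2,\ldots$. Do this so that $B_i$ contains the support of such a function $f_i$, and this support has no neighbor in the earlier blocks. Let $m=\deg_0/i!$ on $B_i$, and let $n$ be the number of vertices in the earlier blocks. Then $D_n=(1-\al\lm)\,i!$. Apply the min-max principle to the span of $f_i$ and the functions on the earlier blocks. Since $Q_\theta(g)\le2\sum\deg_0|g|^2$, it gives
\[
\lm_n\le\max\big\{2(i-1)!,\ ((1-\al)\lm+\eps)\,i!\big\}.
\]
Letting $i\to\infty$ and then $\eps\to0$ finishes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:p}]
With $m=1$, Proposition~\ref{p:anti} shows in the same way that
\begin{equation}\label{e:upper}
1-\tilde a_{1,p}(a)\le\frac I{1+R^p}\le\frac{\big((R-1)^2+4Ru^2\big)^{p/2}}{1+R^p}.
\end{equation}
For $u=0$ the right hand side is at most $1-1/R\le1-(\beta/2)^{1/p}$.

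For small $u>0$ take $R=1+2pu$. This corresponds to $h=(p^2+1)u+O(u^2)$, which covers all small $h$. The right hand side of \eqref{e:upper} is then asymptotic to
\[
2^{p-1}(p^2+1)^{p/2}u^p\sim2^{p-1}(p^2+1)^{-p/2}h^p.\qedhere
\]
\end{proof}

\begin{rem}\label{r:finite}
A finite graph has $h_{1,\theta}\le2/\pi$, as one sees by averaging over independent uniform $\tau(x)$. For $h<2/\pi$, the inequality of Remark~\ref{r:cheeger} is optimal among finite graphs too. Indeed, stop the antitree at a sphere $S_J$ beyond the support of a test function. Add a last sphere $S'$ whose edges have phases drawn from $\mu_{\pi/2}$. By \eqref{e:layer} with $t=2/\pi$, the last layer contributes at most $(1-2/\pi+4\eps)(\delta_J+\delta')n_J|S'|$ to the left hand side of \eqref{e:sparse}. Since $\beta>1-2/\pi$, for small $\eps$ and large $|S'|$ the slack absorbs the remaining term $2(1-t)\delta_Jw_{J-1}$.
\end{rem}

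\subsection{Signed chains of cliques}
The next graph has the layered shape of the example in \cite[Section~3.2]{BCMV}. We use different weights and a maximum principle.

\begin{proof}[End of the proof of Theorem~\ref{t:two}]
For $u=0$, the antitrees of Proposition~\ref{p:anti} have $\theta=0$, so they are also $(a,0)_2$-magnetic-sparse. By \eqref{e:rhou}, $\tilde a_{2,2}(a)\ge\sqrt{1-h^2}$ for all $a$. This settles the case $a\ge1/4$.

For small $a$, fix $s>0$ with $s^2/(1+\cosh s)=2\Lambda^2$, and put
\[
R=e^s,\qquad L=\lceil2+s^{-1}\log(2/\beta)\rceil,\qquad \xi=\pi/L .
\]
Let $X$ be the disjoint union of sets $S_j$, $j\in\Z$, each of size $n\ge1+R^{L-2}$, and let $q=0$, $m=1$.
\begin{itemize}
\item Join all of $S_j$ to all of $S_{j+1}$, with weight $R^{2j+1}/n^2$ and $\theta=0$.
\item Join distinct vertices of $S_j$, with weight $2R^{2j}\cos\xi/(n(n-1))$ and $\theta=\pi$.
\end{itemize}
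Then $\deg(S_j)=2R^{2j}(\cosh s+\cos\xi)$.

We claim that every finitely supported sequence with $0\le\phi_j\le R^j$ satisfies
\begin{equation}\label{e:claim}
\sum_j\big(\phi_j\phi_{j+1}-\phi_j^2\cos\xi-R^{2-L+j}\phi_j\big)\le0 .
\end{equation}
Maximize the left hand side among such sequences supported in a fixed finite interval, and suppose the maximizer is not zero. Wherever $\phi_j>0$ we may decrease $\phi_j$, so there
\[
e_j:=\phi_{j-1}+\phi_{j+1}-2\phi_j\cos\xi\ge R^{2-L+j}.
\]
Let $J$ be the largest point of the support. Solving the recursion downwards gives
\[
\phi_{J-i}\sin\xi=\phi_J\sin((i+1)\xi)+\sum_{i'=0}^{i-1}e_{J-i'}\sin((i-i')\xi).
\]
By induction, $\phi_{J-i}>0$ for $0\le i\le L-1$. For $i=L-1$ we obtain $\phi_{J-L+1}\ge e_J\ge R^{J-L+2}$. This contradicts $\phi_j\le R^j$ and proves \eqref{e:claim}.

Let $W$ be finite with density $\delta_j$ in $S_j$, and extend $\tau:W\to\T$ by zero. Let $z_j$ be the mean of $\tau$ over $S_j$, and put $\phi_j=R^j|z_j|\le R^j\delta_j$. The sum of $\overline{\tau(x)}\tau(y)$ over distinct $x,y\in S_j$ is $n^2|z_j|^2-n\delta_j$. Hence, by \eqref{e:claim},
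\begin{align*}
\Ac_\theta(\tau)&\le2\sum_j(\phi_j\phi_{j+1}-\phi_j^2\cos\xi)+\frac2{n-1}\sum_jR^{2j}\delta_j\\
&\le4R^{2-L}\sum_jR^{2j}\delta_j\le2R^{2-L}\deg(W)\le\beta\deg(W).
\end{align*}
This is \eqref{e:sparse} for $l=2$, so the graph is $(a,0)_2$-magnetic-sparse.

Finally, let $f=R^{-j}$ on $S_j$ for $J<j\le J+M$, and $f=0$ elsewhere. Then
\[
\Ac_\theta(f)=2(M-1)-2M\cos\xi,\qquad \langle\Deg,|f|^2\rangle=2M(\cosh s+\cos\xi),
\]
and $\|f\|_2\to0$ as $J\to\infty$. Letting $M\to\infty$ as well, we conclude that
\[
\tilde a_{2,2}(a)\ge\frac{1-\cos\xi}{\cosh s+\cos\xi}\sim\frac{\pi^2s^2}{2(1+\cosh s)\log^2a}=\Big(\frac{\pi\Lambda}{\log a}\Big)^2,\qquad a\to0.\qedhere
\]
\end{proof}

\end{document}
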